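# Edge counts in dynamic random connection hypergraphs: functional limits in the full parameter range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the functional limits of the edge count in the dynamic random connection hypergraph of Hirsch, Jahnel and Juhász, for all values of the two weight exponents for which the count is finite. The fluctuations are Gaussian of order $\sqrt n$ if both exponents are below $1/2$, Gaussian of order $\sqrt{n\log n}$ if the larger one equals $1/2$, and stable otherwise. If the interactions have infinite variance and the heavier tail, the limit is an Ornstein–Uhlenbeck process. We then allow any dimension and any laws of weights and lifetimes with finite expected edge count. For non-constant lifetimes, we give a necessary and sufficient condition for the centered edge count to converge under an arbitrary normalization, and we identify all limits.

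**Keywords.** Poisson point process; hypergraph; functional limit theorem; stable process; domain of attraction; Hoeffding decomposition

## 1. Introduction

Many networks record interactions within groups, as when a paper links all of its authors. Such networks typically have hubs and clusters, two features that weighted random connection models reproduce [5]. Brun, Hirsch, Juhász and Otto [3] used a bipartite version of these models to define a spatial hypergraph. Hirsch, Jahnel and Juhász [6] made it dynamic: vertices are born and die, and each interaction joins nearby vertices that are alive when it occurs.

Hubs can appear on both sides of the bipartite graph, as prolific authors or as papers with many authors. They are governed by two exponents $\gamma$ and $\gamma'$, and the corresponding degree has finite variance exactly when its exponent is below $1/2$. For the edge count in a growing window, [6] proves a functional central limit theorem (CLT) if $\gamma,\gamma'<1/4$, and a functional stable limit theorem if $1/2<\gamma<1$ and $\gamma'<1/4$. It also proves a CLT at a fixed time if $\gamma,\gamma'<1/2$, and conjectures that the functional CLT extends to $\gamma<1/2$. The static results of [3] assume $\gamma'<1/3$ and $\gamma\ne1/2$.

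Related work includes functional CLTs for local statistics of spatial birth–death processes [14] and limit laws for edge counts in non-spatial weighted graphs [10]. Stable limits for subgraph counts are known in the age-dependent random connection model [7] and in hyperbolic graphs [8]. To our knowledge, the results of [6] have not been extended, and the case of interactions with infinite variance has not been treated.

The restriction to exponents below $1/4$ in [6] comes from fourth-moment estimates, which we avoid. We use the Hoeffding decomposition [9, 15] into a vertex part, an interaction part and a remainder. The first two parts are independent shot noise processes. To the remainder we apply the splitting into created and destroyed edges from [6, Section 6]. The key observation is that both resulting terms are martingales, in two different filtrations, whose variances involve only the first moments of the weights. For the shot noise processes we adapt another idea from [6, Section 7] and separate an absolutely continuous part from a martingale.

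Our contributions are the following.

1. We prove the functional CLT for all $\gamma,\gamma'<1/2$, which includes the conjecture of [6].
2. We find the functional limit for all other exponents with a finite edge count. This includes the critical lines, the diagonal $\gamma=\gamma'$ and the infinite-mean range $\gamma\ge1$.
3. For general weights and non-constant lifetimes with finite expected edge count, we characterize when a functional limit exists. Heavy-tailed lifetimes produce a further limit, which is constant in time.

Section 2 states the results, and Sections 3–6 prove them. The lemmas used along the way are proved in Section 7.

## 2. Model and main results

Fix $d\ge1$, $\beta>0$ and positive random variables $V,V',L$. Let $\mu_{\mathsf t}:=db\,\mathbb P_L(d\ell)$ on $\mathbb R\times(0,\infty)$. The *vertices* $(x,v,b,\ell)$ and the *interactions* $(z,v',r)$ form independent Poisson processes $\mathcal P$ and $\mathcal P'$ with intensities
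$$\mu:=dx\,\mathbb P_V(dv)\,\mu_{\mathsf t}(d(b,\ell)),\qquad \mu':=dz\,\mathbb P_{V'}(dv')\,dr .$$
Here $x,z\in\mathbb R^d$ are positions, $v,v'$ are weights, $b$ is a birth time, $\ell$ is a lifetime and $r\in\mathbb R$ is the time of the interaction. A vertex and an interaction form an edge at time $t$ if
$$|x-z|^d\le\beta vv'\qquad\text{and}\qquad b\le r\le t<b+\ell .$$
The last inequality is strict so that paths are right-continuous. The *edge count* $S_n(t)$ is the number of edges at time $t$ with $x\in\Lambda_n:=[0,n^{1/d}]^d$.

The model of [6], which we call the *power-law model*, is the case
$$d=1,\qquad V=U^{-\gamma},\qquad V'=W^{-\gamma'},\qquad L\sim\mathrm{Exp}(1),$$
with $U,W$ uniform on $[0,1]$.

Write $m:=\mathbb EV$, $m':=\mathbb EV'$ and $\lambda:=\beta|B(0,1)|$, and put $c_{\mathsf v}:=\lambda m'$ and $c_{\mathsf i}:=\lambda m$. Then $\mathbb ES_n(t)=\lambda mm'n\,\mathbb E[L^2]/2$. Except in Theorem 2.2(c), we assume that this is finite:
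$$m<\infty,\qquad m'<\infty,\qquad \mathbb E[L^2]<\infty. \tag{2.1}$$
Define
$$\overline S_n:=S_n-\mathbb ES_n,\qquad S_n^{\mathsf v}:=\mathbb E[\overline S_n\mid\mathcal P],\qquad S_n^{\mathsf i}:=\mathbb E[\overline S_n\mid\mathcal P'],\qquad S_n^{\mathsf e}:=\overline S_n-S_n^{\mathsf v}-S_n^{\mathsf i}.$$
We write $\|\cdot\|$ for the supremum norm on $[0,1]$. Weak convergence of processes, denoted by $\Rightarrow$, refers to the Skorokhod $J_1$ topology on $D:=D([0,1],\mathbb R)$.

**Proposition 2.1 (Uniform linearization).** *For all $n$,*
$$\mathbb E\|S_n^{\mathsf e}\|^2\le3\lambda mm'n\big(\mathbb E[L^2]/2+8\,\mathbb EL\big).$$

To describe the limits, let $\overline F(a):=\mathbb P(L>a)$ and $h(a):=\int_a^\infty\overline F$. For $y=(b,\ell)$ and $r\in\mathbb R$, set
$$\phi^{\mathsf v}_y(t):=(t-b)\mathbf 1\{b\le t<b+\ell\},\qquad \phi^{\mathsf i}_r(t):=h(t-r)\mathbf 1\{r\le t\}.$$
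Let $\nu_\alpha(dj):=\alpha j^{-1-\alpha}dj$ on $(0,\infty)$, and put
$$\Psi_\alpha(x):=\int(e^{ijx}-1-ijx)\,\nu_\alpha(dj)\quad(1<\alpha<2),\qquad \Psi_2(x):=-x^2/2 .$$
For $\alpha\in(1,2]$ we use four independent objects.

- The process $X^{\mathsf v}_\alpha$, defined if $\mathbb E[L^{1+\alpha}]<\infty$, is given by
$$\log\mathbb E\,e^{i\sum_k\xi_kX^{\mathsf v}_\alpha(t_k)}=\int\Psi_\alpha\Big(\sum_k\xi_k\phi^{\mathsf v}_y(t_k)\Big)\mu_{\mathsf t}(dy).$$
- The process $X^{\mathsf i}_\alpha$ is given by the same formula with $\phi^{\mathsf i}_r$ and $dr$.
- The process $X^{\mathsf e}$ is centered Gaussian with covariance $\int_{|t-s|}^\infty h$.
- The random variable $Z_\alpha$ has characteristic exponent $\Psi_\alpha$.

For $\alpha\le1$ and $L\sim\mathrm{Exp}(1)$, take a Poisson process of points $(j,y)$ with intensity $\nu_\alpha\otimes\mu_{\mathsf t}$, and set
$$X^{\mathsf v}_\alpha:=\lim_{\varepsilon\downarrow0}\Big(\sum_{j\ge\varepsilon}j\phi^{\mathsf v}_y-\mathbf 1\{\alpha=1\}\log\frac1\varepsilon\Big).$$
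The proofs show that all limits below have càdlàg versions.

**Theorem 2.2 (Phase diagram of the edge count).** *In the power-law model, let $\gamma>0$, $\gamma'\in(0,1)$ and $\gamma_*:=\gamma\vee\gamma'$.*

*(a) If $\gamma_*<1/2$, then $n^{-1/2}\overline S_n$ converges weakly to the centered Gaussian process with covariance*
$$\big(c_1+c_3/2+c_2(2+|t-s|)\big)e^{-|t-s|},$$
*where*
$$c_1=\frac{2\beta}{(1-\gamma)(1-\gamma')},\qquad c_2=\frac{(2\beta)^2}{(1-2\gamma)(1-\gamma')^2},\qquad c_3=\frac{(2\beta)^2}{(1-\gamma)^2(1-2\gamma')}.$$

*(b) Let $1/2\le\gamma_*<1$. Put $a_n:=\sqrt{n\log n}$ if $\gamma_*=1/2$, and $a_n:=n^{\gamma_*}$ otherwise. Then*
$$\frac{\overline S_n}{a_n}\Rightarrow\mathbf 1\{\gamma\ge\gamma'\}\frac{2\beta}{1-\gamma'}X^{\mathsf v}_{1/\gamma_*}+\mathbf 1\{\gamma'\ge\gamma\}\frac{2\beta}{1-\gamma}X^{\mathsf i}_{1/\gamma_*}.$$

*(c) If $\gamma\ge1$, then*
$$n^{-\gamma}S_n-\mathbf 1\{\gamma=1\}\frac{2\beta}{1-\gamma'}\log n\Rightarrow\frac{2\beta}{1-\gamma'}X^{\mathsf v}_{1/\gamma}.$$

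**Remark 2.3.**

- The range is maximal. If $\gamma'\ge1$, every living vertex has infinite degree.
- For $\gamma>1/2$ and $\gamma'<\gamma<1$, the limit is the process of [6, Theorem 2.6], which jumps only downwards.
- For exponential lifetimes, $\phi^{\mathsf i}_r(t)=e^{-(t-r)}\mathbf 1\{r\le t\}$. So $X_\alpha^{\mathsf i}$ is a stationary Ornstein–Uhlenbeck process. It is Markov, and for $\alpha<2$ it jumps only upwards.
- The covariance stated in [6, Proposition 2.2] has $c_3$ in place of $c_3/2$. The factor $1/2=\int_0^\infty e^{-2a}da$ is present in the proof of [6, Lemma 3.1] but missing from that statement.

We now turn to general laws. Let $A$ be independent of $V$ with density $\overline F/\mathbb EL$. It is the age of a typical living vertex. Given $a_n>0$, $\alpha\in(1,2]$ and a random variable $\eta\ge0$, put
$$T_n(\eta):=\frac n{a_n^2}\,\mathbb E[\eta^2;\eta\le a_n],\qquad \theta(\eta):=k_\alpha\lim_{n\to\infty}T_n(\eta),$$
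where $k_\alpha:=(2-\alpha)/\alpha$ for $\alpha<2$ and $k_2:=1$. The relevant condition is:

**(D)** The sequence $(a_n)$ is regularly varying with index $1/\alpha$ for some $\alpha\in(1,2]$. The limits $\theta(V)$, $\theta(V')$ and $\theta(VA)$ exist, are finite and are not all zero.

**Theorem 2.4 (Classification of functional limits).** *Assume (2.1), and let $(a_n)$ be any positive sequence.*

*(a) Under (D), the limit $\kappa:=\lim n/a_n^2$ exists, and*
$$\theta_0:=\mathbb E[L]\big(\theta(VA)-\theta(V)\mathbb E[A^\alpha]\big)\in[0,\infty),$$
*with the convention $0\cdot\infty=0$. Moreover,*
$$\frac{\overline S_n}{a_n}\Rightarrow c_{\mathsf v}\theta(V)^{1/\alpha}X^{\mathsf v}_\alpha+c_{\mathsf i}\theta(V')^{1/\alpha}X^{\mathsf i}_\alpha+c_{\mathsf v}\theta_0^{1/\alpha}Z_\alpha+\sqrt{\lambda mm'\kappa}\,X^{\mathsf e},\tag{2.2}$$
*where terms with coefficient zero are omitted. If $\mathbb E[L^3]<\infty$, then the existence of $\theta(VA)$ follows from that of $\theta(V)$, and $\theta_0=0$.*

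*(b) Conversely, suppose that $L$ is not almost surely constant. If $\overline S_n/a_n\Rightarrow Y$ and $Y(0)$ is not almost surely constant, then (D) holds.*

**Remark 2.5.** For non-constant $L$, a functional CLT at scale $\sqrt n$ therefore holds if and only if $\mathbb E[V^2]$, $\mathbb E[V'^2]$ and $\mathbb E[L^3]$ are finite.

The term $Z_\alpha$ comes from very old vertices. Suppose that the weights have finite variance and $\overline F(a)\sim a^{-1-\alpha}$ with $1<\alpha<2$. Breiman's lemma [2] then gives (D) with $a_n=n^{1/\alpha}$, $\theta(V)=\theta(V')=0$ and $\theta_0=\mathbb E[V^\alpha]/\alpha$. The limit is constant in time.

Part (b) excludes constant lifetimes because $X_2^{\mathsf v}$ and $X_2^{\mathsf i}$ then have the same law, so the two contributions cannot be told apart. Beyond Theorem 2.2(c), we do not treat models that violate (2.1).

The proofs use the following techniques.

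- **Proposition 2.1** follows from Doob's inequality in two filtrations.
- **Theorem 2.4(a)** uses characteristic functions, and obtains tightness from a Lévy process plus terms with continuous limits.
- **Theorem 2.4(b)** derives regular variation from a single time point, and then recovers the weight tails from the increments of $Y$.
- **Theorem 2.2** follows from Theorem 2.4(a), together with a truncation when $\gamma\ge1$.

Throughout, $c,C>0$ are constants independent of $n$, and $\widehat N$ is a Poisson process $N$ minus its intensity measure.

## 3. Proof of Proposition 2.1

For $f\in L^1(\mu_{\mathsf t}\otimes dr)$, set
$$I_n(f):=\iint\mathbf 1\{x\in\Lambda_n,\ |x-z|^d\le\beta vv'\}\,f(b,\ell,r)\,d\widehat{\mathcal P}\,d\widehat{\mathcal P}' .$$
This is defined by expanding it into four absolutely convergent terms. It has conditional mean zero given $\mathcal P$, and also given $\mathcal P'$. If in addition $f\in L^2$, the Wiener–Itô isometry [12, Chapter 12] gives
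$$\mathbb E[I_n(f)^2]=\lambda mm'n\int f^2\,d\mu_{\mathsf t}\,dr.\tag{3.1}$$

Let $f_t:=\mathbf 1\{b\le r\le t<b+\ell\}$. Then $\int f_t\,dr=\phi^{\mathsf v}_y(t)$ and $\int f_t\,d\mu_{\mathsf t}=\phi^{\mathsf i}_r(t)$. Hence
$$S_n^{\mathsf v}(t)=c_{\mathsf v}\int\mathbf 1\{x\in\Lambda_n\}\,v\,\phi^{\mathsf v}_y(t)\,d\widehat{\mathcal P},\qquad S_n^{\mathsf i}(t)=\int g_n(z,v')\,\phi^{\mathsf i}_r(t)\,d\widehat{\mathcal P}',\qquad S_n^{\mathsf e}(t)=I_n(f_t),$$
where $g_n(z,v'):=\mathbb E\big|\Lambda_n\cap B\big(z,(\beta Vv')^{1/d}\big)\big|$. We record that
$$0\le g_n(z,v')\le c_{\mathsf i}v',\qquad\int g_n(z,v')\,dz=c_{\mathsf i}v'n.\tag{3.2}$$

For $t\ge0$ we have $f_t=f_0+f_t^+-f_t^-$, where
$$f_t^+:=\mathbf 1\{b\le r<b+\ell,\ 0<r\le t\},\qquad f_t^-:=\mathbf 1\{b\le r<b+\ell,\ 0<b+\ell\le t\}.$$
With $M_n^\pm(t):=I_n(f_t^\pm)$, this gives
$$S_n^{\mathsf e}=S_n^{\mathsf e}(0)+M_n^+-M_n^-.\tag{3.3}$$

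Both $M_n^\pm$ are càdlàg. Let $\mathcal F_t^+$ be generated by all vertices and by the interactions with $r\le t$. Given the vertices, $M_n^+(t)-M_n^+(s)$ is a compensated integral over the interactions with $s<r\le t$. These are independent of $\mathcal F_s^+$, so $M_n^+$ is an $\mathcal F^+$-martingale.

In the same way, $M_n^-$ is a martingale in the filtration generated by all interactions and by the vertices with $b+\ell\le t$.

Finally, $\int f_0=\mathbb E[L^2]/2$ and $\int f_t^\pm=t\,\mathbb EL$. The claim follows from (3.1), (3.3) and Doob's $L^2$ inequality. ∎

## 4. Proof of Theorem 2.4(a)

Put $\chi(x):=x^2\wedge x$ for $x\ge0$. For $a\ge0$,
$$(a\wedge a^2)\chi(x)\le\chi(ax)\le(a\vee a^2)\chi(x).$$
Let $N$ be a Poisson process with intensity $\zeta$, and let $\psi\in L^1(\zeta)$. Using the variance on $\{|\psi|\le1\}$ and the triangle inequality on its complement, we get
$$\mathbb E\Big|\int\psi\,d\widehat N\Big|\le\Theta^{1/2}+2\Theta,\qquad\Theta:=\int\chi(|\psi|)\,d\zeta.\tag{4.1}$$
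The first lemma is a uniform version of this bound.

**Lemma 4.1 (Maximal inequality).** *Let $(\phi,\mathfrak m)$ be $(\phi^{\mathsf v},\mu_{\mathsf t})$ or $(\phi^{\mathsf i},dr)$. Let $\psi$ and $\Theta$ be as above, let $N$ have intensity $\zeta\otimes\mathfrak m$, and put $H(t):=\int\psi\,\phi(t)\,d\widehat N$. If $\phi=\phi^{\mathsf i}$ or $\mathbb E[L^3]<\infty$, then*
$$\mathbb E\|H\|\le C(\Theta+\Theta^{1/2}),$$
*where $C$ depends only on the law of $L$.*

For a random variable $\eta>0$ with finite mean, define a finite measure on $[0,\infty)$ by
$$\pi_n^\eta(\cdot):=n\,\mathbb E[\chi(\eta/a_n);\ \eta/a_n\in\cdot\,].$$
This is a variant of Feller's canonical measure [4, XVII.2]. We denote its total mass by $|\pi_n^\eta|$, and note that $\pi^\eta_n([0,1])=T_n(\eta)$. For a finite measure $\pi$ on $[0,\infty)$, let
$$\Psi[\pi](x):=\int\frac{e^{ijx}-1-ijx}{\chi(j)}\,\pi(dj),$$
where the integrand equals $-x^2/2$ at $j=0$. The integrand is bounded and continuous in $j$.

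Interactions outside the window also contribute to $S_n$. To remove this effect, define $\widetilde S_n^{\mathsf i}$ like $S_n^{\mathsf i}$, with $g_n$ replaced by
$$\widetilde g_n(z,v'):=c_{\mathsf i}v'\,\mathbf 1\{z\in\Lambda_n\}.$$
Set $R_n:=S_n^{\mathsf v}+\widetilde S_n^{\mathsf i}$.

**Lemma 4.2 (Boundary effects).** *If $a_n=o(n)$ and $\sup_n|\pi_n^{V'}|<\infty$, then $\|S_n^{\mathsf i}-\widetilde S_n^{\mathsf i}\|/a_n\to0$ in probability.*

**Lemma 4.3 (Truncated moments).** *Let $(a_n)$ be regularly varying with index $1/\alpha$, where $\alpha\in(1,2]$.*

1. *If $T_n(\eta)$ is bounded, then $(\pi_n^\eta)$ is bounded and tight.*
2. *The limit $\theta(\eta)$ exists and is finite if and only if $\pi_n^\eta$ converges weakly to a finite measure $\pi$. In that case $\Psi[\pi]=\theta(\eta)\Psi_\alpha$, and $\theta(a\eta)=a^\alpha\theta(\eta)$ for all $a>0$.*

**Lemma 4.4 (Limits of the linear part).** *Suppose that $\pi_n^V$, $\pi_n^{V'}$ and $\pi_n^{VA}$ converge weakly to $\pi$, $\pi'$ and $\pi_0$ along a subsequence. Along this subsequence, the following hold.*

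1. *The processes $R_n/a_n$ are tight in $D$.*
2. *For $t_k\in[0,1]$ and $\xi_k\in\mathbb R$, put $\xi:=\sum_k\xi_k$, $u_y:=\sum_k\xi_k\phi_y^{\mathsf v}(t_k)$ and $u'_r:=\sum_k\xi_k\phi_r^{\mathsf i}(t_k)$. The characteristic exponent $\log\mathbb E\exp\big(i\sum_k\xi_kR_n(t_k)/a_n\big)$ converges to*
$$\mathbb E[L]\,\Psi[\pi_0](c_{\mathsf v}\xi)+\int\Big(\Psi[\pi](c_{\mathsf v}u_y)-\Psi[\pi]\big(c_{\mathsf v}\xi\phi^{\mathsf v}_y(0)\big)\Big)\mu_{\mathsf t}(dy)+\int\Psi[\pi'](c_{\mathsf i}u'_r)\,dr.\tag{4.2}$$

A sequence of processes is called *C-tight* if it is tight and all its limit points are continuous. Adding a C-tight sequence to a tight one preserves tightness, and a sum of two C-tight sequences is C-tight [11, Corollary VI.3.33].

**Lemma 4.5 (Finite variances).** *Suppose that $\mathbb E[V^2]$, $\mathbb E[V'^2]$ and $\mathbb E[L^3]$ are finite. Then $S_n^{\mathsf e}/\sqrt n$ is C-tight, and the finite-dimensional distributions of $(R_n+S_n^{\mathsf e})/\sqrt n$ converge to those of*
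$$c_{\mathsf v}\mathbb E[V^2]^{1/2}X_2^{\mathsf v}+c_{\mathsf i}\mathbb E[V'^2]^{1/2}X_2^{\mathsf i}+\sqrt{\lambda mm'}\,X^{\mathsf e}.$$

We now prove the theorem. Assume (D).

*The coefficients.* The ratio $n/a_n^2=T_n(V)/\mathbb E[V^2;V\le a_n]$ has a finite limit $\kappa$. If $\kappa>0$, then $\alpha=2$, and $V$, $V'$ and $VA$ have finite second moments. In particular $\mathbb E[L^3]<\infty$.

Next, condition on $A$ in $T_n(VA)$. Lemma 4.3(2) and Fatou's lemma give $\theta(VA)\ge\theta(V)\mathbb E[A^\alpha]$. Hence $\theta_0\in[0,\infty)$, and $\mathbb E[L^{1+\alpha}]<\infty$ whenever $\theta(V)>0$.

If $\mathbb E[L^3]<\infty$, then $\mathbb E[A^2]<\infty$. Since $T_n(aV)\le(a\vee a^2)|\pi_n^V|$, dominated convergence shows that $\theta(VA)$ exists and equals $\theta(V)\mathbb E[A^\alpha]$.

*Convergence.* Since $\alpha>1$, we have $a_n=o(n)$. By Lemmas 4.2 and 4.3, we may replace $\overline S_n$ by $R_n+S_n^{\mathsf e}$. By Lemma 4.4, $R_n/a_n$ is tight. If $\kappa>0$, Lemma 4.5 gives (2.2).

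If $\kappa=0$, then $\|S_n^{\mathsf e}\|/a_n\to0$ in probability by Proposition 2.1. We have $\Psi_\alpha(ax)=a^\alpha\Psi_\alpha(x)$ for $a\ge0$, and $\int\phi_y^{\mathsf v}(0)^\alpha\mu_{\mathsf t}(dy)=\mathbb E[L]\,\mathbb E[A^\alpha]$. So by Lemma 4.3(2), the expression (4.2) equals
$$\theta_0\Psi_\alpha(c_{\mathsf v}\xi)+\theta(V)\int\Psi_\alpha(c_{\mathsf v}u_y)\,\mu_{\mathsf t}(dy)+\theta(V')\int\Psi_\alpha(c_{\mathsf i}u_r')\,dr .$$
This is the characteristic exponent of the limit in (2.2). ∎

## 5. Proof of Theorem 2.4(b)

Suppose first that $V$, $V'$ and $VA$ have finite second moments. By part (a), $\overline S_n(0)/\sqrt n$ has a non-degenerate normal limit. By convergence of types, $a_n/\sqrt n$ tends to a positive constant, so (D) holds. From now on, we assume that one of these second moments is infinite.

**Step 1: $a_n=o(n)$.** By (4.1), Lemma 4.1 and (3.2), both $\mathbb E|S_n^{\mathsf v}(0)|/n$ and $\mathbb E|S_n^{\mathsf i}(0)|/n$ are at most $C(\Theta+\Theta^{1/2})$. Here
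$$\Theta=n\,\mathbb E\chi(\eta/n)=\mathbb E\big[\eta\,(1\wedge(\eta/n))\big]\to0,$$
with $\eta=VA$ and $\eta=V'$, respectively. Together with Proposition 2.1, this gives $\overline S_n(0)/n\to0$ in probability. Since $Y(0)$ is non-degenerate, $a_n=o(n)$.

**Step 2: the measures $\pi_n^\eta$ are bounded.** Put $\widetilde a_n:=a_n\vee\sqrt n$. Then $\widetilde a_n\le n$ for large $n$.

By Proposition 2.1, the variables $(S_n^{\mathsf v}(0)+S_n^{\mathsf i}(0))/\widetilde a_n$ are tight. Their characteristic exponents have the form $\int(e^{i\xi x}-1-i\xi x)\,\Pi_n(dx)$, with $\Pi_n$ a measure on $(0,\infty)$. By tightness, there is $\delta>0$ such that all these exponents have modulus at most one for $|\xi|\le\delta$.

Averaging the real part over $\xi\in[0,\delta]$ bounds $\int(x^2\wedge1)\,\Pi_n(dx)$. The imaginary part at $\xi=\delta$ bounds $\int(\delta x-\sin\delta x)\,\Pi_n(dx)$, and hence $\int_{x>1}x\,\Pi_n(dx)$. Thus
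$$\int\chi\,d\Pi_n=n\,\mathbb E[L]\,\mathbb E\chi\Big(\frac{c_{\mathsf v}VA}{\widetilde a_n}\Big)+\mathbb E\int_{\mathbb R^d}\int_0^\infty\chi\Big(\frac{g_n(z,V')h(a)}{\widetilde a_n}\Big)da\,dz\le C.\tag{5.1}$$
The first term bounds $n\,\mathbb E\chi(VA/\widetilde a_n)$. Since $A>0$ is independent of $V$, it also bounds $n\,\mathbb E\chi(V/\widetilde a_n)$.

For the second term, choose $v_0>0$ with $\mathbb P(V\ge v_0)>0$. If $z$ is within distance $(\beta v_0v')^{1/d}/2$ of $\Lambda_n$, then $g_n(z,v')\ge c(v'\wedge n)$. These points $z$ form a set of volume at least $c(v'\vee n)$. Moreover, $\widetilde a_n\le n$ implies
$$(v'\vee n)\,\chi\big((v'\wedge n)/\widetilde a_n\big)=n\,\chi(v'/\widetilde a_n).$$
So (5.1) also bounds $n\,\mathbb E\chi(V'/\widetilde a_n)$.

In particular, $n\widetilde a_n^{-2}\,\mathbb E[\eta^2;\eta\le\widetilde a_n]$ is bounded for $\eta\in\{V,V',VA\}$. One of these variables has infinite second moment, so $n/\widetilde a_n^2\to0$. Hence $\widetilde a_n=a_n$ eventually, and the three sequences $|\pi_n^\eta|$ are bounded. Proposition 2.1 and Lemma 4.2 now give
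$$R_n/a_n\Rightarrow Y.$$

**Step 3: regular variation.** The characteristic exponent of $R_n(0)$ is linear in $n$. Thus $R_n(0)$ is distributed as a sum of $n$ i.i.d. variables whose law does not depend on $n$.

If such sums, divided by $a_n$, converge to a non-degenerate law, then this law is stable with some index $\alpha\in(0,2]$, and $(a_n)$ is regularly varying with index $1/\alpha$; see [4, XVII.5] and [1, Section 8.3]. By (4.1) and Step 2, $\mathbb E|R_n(0)|/a_n$ is bounded. Hence $\mathbb E|Y(0)|<\infty$, which forces $\alpha>1$.

**Step 4: identification.** By Lemma 4.3(1), the triples $(\pi_n^V,\pi_n^{V'},\pi_n^{VA})$ are relatively compact. Let $(\pi,\pi',\pi_0)$ be a limit point. Then (4.2) describes the finite-dimensional distributions of $Y$ at all times outside a countable subset of $(0,1)$. Below, $s$ and $2s$ avoid this set.

We show that the law of $Y$ determines the triple. Write $\nu:=\pi/\chi$ and $\nu':=\pi'/\chi$ on $(0,\infty)$. For increments of $Y$ we have $\xi=0$ in (4.2). Their Lévy measure is therefore the sum of two image measures. The first is the image of $\nu\otimes\mu_{\mathsf t}$ under $c_{\mathsf v}j$ times the increments of $\phi^{\mathsf v}_y$. The second is the image of $\nu'\otimes dr$ under $c_{\mathsf i}j$ times the increments of $\phi^{\mathsf i}_r$.

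*The measure $\nu$.* Choose $s$ with $h(2s)>0$. Restrict the Lévy measure of $(Y(s)-Y(0),\,Y(2s)-Y(s))$ to the half-line $\{x_1=x_2>0\}$.

Interactions do not contribute: a positive first increment requires $0<r\le s$, and then the second increment is nonpositive. A vertex contributes exactly when $b\le0$ and $b+\ell>2s$. This set has $\mu_{\mathsf t}$-measure $h(2s)$, and both increments of $\phi_y^{\mathsf v}$ equal $s$ on it. So the restriction is $h(2s)$ times the image of $\nu$ under $j\mapsto c_{\mathsf v}js\,(1,1)$. This determines $\nu$.

*The measure $\nu'$.* Subtract the vertex part, which is now known, from the Lévy measure of $Y(s)-Y(0)$. For $x>0$, the remaining mass of $(x,\infty)$ is
$$\int_0^s\nu'\big(\{j:c_{\mathsf i}jh(a)>x\}\big)\,da.$$
Dividing by $s$ and letting $s\downarrow0$ gives $\nu'(\{j:c_{\mathsf i}j\,\mathbb EL>x\})$. This determines $\nu'$.

*The atoms at zero.* The Gaussian component of $Y(s)-Y(0)$ has variance
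$$c_{\mathsf v}^2\,\pi(\{0\})\,\Gamma_{\mathsf v}(s)+c_{\mathsf i}^2\,\pi'(\{0\})\,\Gamma_{\mathsf i}(s).$$
Here $\Gamma_{\mathsf v}$ and $\Gamma_{\mathsf i}$ are the integrals of the squared increments of the two kernels. As $s\downarrow0$,
$$\Gamma_{\mathsf v}(s)=s\,\mathbb E[L^2]-\int_0^s\mathbb E[(L\wedge a)^2]\,da=s\,\mathbb E[L^2]+O(s^3),$$
$$\Gamma_{\mathsf i}(s)=\int_0^sh^2+\int_0^\infty\big(h(a)-h(a+s)\big)^2da=s(\mathbb EL)^2-s^2\int_0^\infty\overline F(1-\overline F)+o(s^2).$$
The last integral is positive because $L$ is not constant. So the coefficient of $s^2$ determines $\pi'(\{0\})$, and the coefficient of $s$ then determines $\pi(\{0\})$.

*The measure $\pi_0$.* By (4.2), the exponent of $Y(0)$ is
$$\mathbb E[L]\,\Psi[\pi_0](c_{\mathsf v}\xi)+\int_0^\infty\Psi[\pi']\big(c_{\mathsf i}\xi h(a)\big)\,da.\tag{5.2}$$
Since $\pi'$ is known, uniqueness of the Lévy–Khintchine representation determines $\pi_0$.

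The limit point is therefore unique, and the three sequences converge. By Lemma 4.3(2), the three limits in (D) exist. They are not all zero, since otherwise (5.2) would vanish. ∎

## 6. Proof of Theorem 2.2

**Parts (a) and (b).** Here $\lambda=2\beta$, $m=1/(1-\gamma)$, $m'=1/(1-\gamma')$ and $\mathbb E[L^3]<\infty$. For $x\ge1$,
$$\mathbb E[V^2;V\le x]=\int_{x^{-1/\gamma}}^1u^{-2\gamma}\,du.$$
As $x\to\infty$, this tends to $1/(1-2\gamma)$ if $\gamma<1/2$. It equals $2\log x$ if $\gamma=1/2$, and is asymptotic to $x^{2-1/\gamma}/(2\gamma-1)$ if $\gamma>1/2$. The same holds for $V'$ with $\gamma'$.

In case (a), condition (D) holds with $\alpha=2$, $\kappa=1$, $\theta(V)=1/(1-2\gamma)$ and $\theta(V')=1/(1-2\gamma')$. At lag $s\ge0$, the covariances of $X_2^{\mathsf v}$, $X_2^{\mathsf i}$ and $X^{\mathsf e}$ are, respectively,
$$\int_0^\infty a(a+s)e^{-(a+s)}da=(2+s)e^{-s},\qquad\int_0^\infty e^{-(2a+s)}da=\tfrac12e^{-s},\qquad e^{-s}.$$

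In case (b), condition (D) holds with $\alpha=1/\gamma_*$, $\kappa=0$, $\theta(V)=\mathbf 1\{\gamma=\gamma_*\}$ and $\theta(V')=\mathbf 1\{\gamma'=\gamma_*\}$. Both parts now follow from (2.2).

**Part (c).** We first show that
$$n^{-\gamma}\big\|S_n-\mathbb E[S_n\mid\mathcal P]\big\|\to0\quad\text{in probability}.\tag{6.1}$$
Fix $K\ge1$, and replace each vertex weight $v$ by $v\wedge Kn^\gamma$. The vertices alive at some time in $[0,1]$ correspond to a set of $\mu_{\mathsf t}$-measure $2$. So with probability at least $1-2K^{-1/\gamma}$, the truncation changes neither process in (6.1). It suffices to prove (6.1) for the truncated model.

In that model the mean weight is $m_n\le C_Kn^{\gamma-1}\log n$ for $n\ge2$, and $S_n-\mathbb E[S_n\mid\mathcal P]=S_n^{\mathsf i}+S_n^{\mathsf e}$. Proposition 2.1 gives
$$\mathbb E\|S_n^{\mathsf e}\|\le C\sqrt{nm_n}=o(n^\gamma).$$
Choose $q\in(1,2]$ with $q\gamma'<1$. Since $\chi(x)\le x^q$, (3.2) yields
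$$\mathbb E\int\chi\big(n^{-\gamma}g_n(z,V')\big)\,dz\le n\,(\lambda m_nn^{-\gamma})^q\,\mathbb E[V'^q]=O\big(n^{1-q}\log^qn\big).$$
By Lemma 4.1, $\mathbb E\|S_n^{\mathsf i}\|=o(n^\gamma)$. This proves (6.1).

Now return to the original model. The points $(n^{-\gamma}v,b,\ell)$ with $x\in\Lambda_n$ form a Poisson process with intensity $\nu_{1/\gamma}\otimes\mu_{\mathsf t}$ restricted to $j\ge n^{-\gamma}$. Hence
$$n^{-\gamma}\,\mathbb E[S_n\mid\mathcal P]\overset d=c_{\mathsf v}\sum_{j\ge n^{-\gamma}}j\phi_y^{\mathsf v}.$$
Only finitely many points with $j>1$ contribute on $[0,1]$. Since $\int_0^1j^2\nu_{1/\gamma}(dj)<\infty$, Lemma 4.1 shows that the centered sums over $\varepsilon\le j\le1$ are Cauchy for $\mathbb E\|\cdot\|$ as $\varepsilon\downarrow0$. The subtracted mean is $\int_\varepsilon^1j\,\nu_{1/\gamma}(dj)$. It equals $\log(1/\varepsilon)$ for $\gamma=1$ and converges for $\gamma>1$. This proves (c). ∎

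## 7. Proofs of the lemmas used to prove Theorem 2.4

**Proof of Lemma 4.1.** For $t\in[0,1]$, both kernels can be written as
$$\phi(t)=\phi(0)+\int_0^t\dot\phi(s)\,ds+\Delta\,\mathbf 1\{0<\tau\le t\}.$$

- For $\phi^{\mathsf v}$, take $\dot\phi(s)=\mathbf 1\{b\le s<b+\ell\}$, $\tau=b+\ell$ and $\Delta=-\ell$.
- For $\phi^{\mathsf i}$, take $\dot\phi(s)=-\overline F(s-r)\mathbf 1\{r\le s\}$, $\tau=r$ and $\Delta=\mathbb EL$.

In both cases $|\dot\phi|\le1$ and $\int|\dot\phi(s)|\,d\mathfrak m=\mathbb EL$. Also, the image of $\mathfrak m$ under $(\tau,\Delta)$ is the product of Lebesgue measure and a probability law with finite second moment. By Fubini's theorem,
$$H(t)=H(0)+\int_0^t\dot H(s)\,ds+M(t),\qquad\dot H(s):=\int\psi\,\dot\phi(s)\,d\widehat N,\tag{7.1}$$
where $M$ is a centered Lévy process.

By (4.1), $\mathbb E|\dot H(s)|\le C(\Theta+\Theta^{1/2})$. The same bound holds for $\mathbb E\|M\|$: use Doob's $L^2$ inequality on $\{|\psi|\le1\}$ and the triangle inequality on $\{|\psi|>1\}$. So far we have used only $\mathbb E[L^2]<\infty$.

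Finally, the hypothesis of the lemma gives $\phi(0)\in L^1(\mathfrak m)\cap L^2(\mathfrak m)$. Hence (4.1) also bounds $\mathbb E|H(0)|$. ∎

**Proof of Lemma 4.2.** Fix $K\ge1$, and split the interactions at weight $Ka_n$.

*Weights $v'\le Ka_n$.* For the ball $B_\rho$ of radius $\rho$ about the origin,
$$\int\Big||\Lambda_n\cap(z+B_\rho)|-|B_\rho|\mathbf 1\{z\in\Lambda_n\}\Big|\,dz\le\int_{B_\rho}|\Lambda_n\triangle(\Lambda_n-w)|\,dw\le2n|B_\rho|\big(1\wedge d\rho n^{-1/d}\big).$$
Therefore
$$\int|g_n-\widetilde g_n|\,dz\le2\lambda nv'\,\omega(v'/n),\qquad\omega(\varepsilon):=\mathbb E\Big[V\big(1\wedge d(\beta V\varepsilon)^{1/d}\big)\Big].$$
The function $\omega$ is nondecreasing, and $\omega(0+)=0$. We also have $|g_n-\widetilde g_n|\le c_{\mathsf i}v'$. So for $\psi=(g_n-\widetilde g_n)\mathbf 1\{v'\le Ka_n\}/a_n$,
$$\Theta\le C\,\omega(Ka_n/n)\,|\pi_n^{V'}|\to0.$$
By Lemma 4.1, this part is negligible.

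*Weights $v'>Ka_n$.* By (3.2), the compensators for $g_n$ and $\widetilde g_n$ cancel. Put $\overline h(r):=\|\phi_r^{\mathsf i}\|$, which is integrable. It suffices to bound
$$\Sigma(g):=a_n^{-1}\sum_{(z,v',r)\in\mathcal P':\ v'>Ka_n}g(z,v')\,\overline h(r)$$
for $g=g_n$ and $g=\widetilde g_n$.

Define $g_n^K$ like $g_n$, with the expectation restricted to $\{V\le K\}$. Then
$$\mathbb E\,\Sigma(g_n-g_n^K)\le C\,\mathbb E[V;V>K]\,|\pi_n^{V'}|.$$
Now let $g\in\{g_n^K,\widetilde g_n\}$. The function $g(\cdot,v')$ has integral at most $c_{\mathsf i}v'n$, and it vanishes outside a set of volume $C(n+Kv')$. For $v'>Ka_n$, it follows that
$$\int\Big(1\wedge\frac{g(z,v')\,\overline h(r)}{a_n}\Big)dz\le\frac{nv'}{a_n}\min\Big\{C\Big(\frac1K+\frac{Ka_n}n\Big),\ c_{\mathsf i}\overline h(r)\Big\}.$$
Since $x\mapsto1\wedge x$ is subadditive,
$$\mathbb E[1\wedge\Sigma(g)]\le|\pi_n^{V'}|\int\min\Big\{C\Big(\frac1K+\frac{Ka_n}n\Big),\ c_{\mathsf i}\overline h(r)\Big\}\,dr.$$
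Both bounds vanish when first $n\to\infty$ and then $K\to\infty$. ∎

**Proof of Lemma 4.3.** (1) Fix $\delta\in(1/\alpha,1)$. For large $N$ we have $a_N\le a_{2N}\le2^\delta a_N$, and so
$$\mathbb E[\eta;\ a_N<\eta\le a_{2N}]\le\frac{a_{2N}^2\,T_{2N}(\eta)}{2Na_N}\le\frac{Ca_N}N.$$
Sum this over $N=2^in$ with $i\ge k$, and use $a_{2^kn}\le2^ka_n$. For large $n$ and all $k\ge0$, we obtain
$$\pi_n^\eta\big((2^k,\infty)\big)\le C2^{-k(1-\delta)}.$$
Together with $\pi_n^\eta([0,1])=T_n(\eta)$, this proves (1).

(2) Put $G_n(x):=na_n^{-2}\,\mathbb E[\eta^2;\eta\le xa_n]$, and suppose that $G_n(x_0)\to G<\infty$ for some $x_0>0$. For $c>0$, apply this at the index $\lfloor cn\rfloor$ and use $a_{\lfloor cn\rfloor}\sim c^{1/\alpha}a_n$. This gives
$$G_n\big(x_0a_{\lfloor cn\rfloor}/a_n\big)\to Gc^{2/\alpha-1}.$$
Since $G_n$ is monotone,
$$G_n(x)\to G\,(x/x_0)^{2-\alpha}\quad\text{for all }x>0.\tag{7.2}$$

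If $\pi_n^\eta$ converges weakly, take $x_0\in(0,1)$ that is not an atom of the limit. Then $G_n(x_0)=\pi_n^\eta([0,x_0])$ converges, and (7.2) shows that $T_n(\eta)=G_n(1)$ converges.

Conversely, suppose that $\theta(\eta)$ exists, and take $x_0=1$. We have $\pi_n^\eta(dj)=(1\wedge j^{-1})\,G_n(dj)$. By (7.2) and part (1), $\pi_n^\eta$ converges weakly. The limit is $\theta(\eta)\chi(j)\nu_\alpha(dj)$ if $\alpha<2$, and $\theta(\eta)\delta_0$ if $\alpha=2$.

The scaling of $\theta$ follows from $T_n(a\eta)=a^2G_n(1/a)$. ∎

**Proof of Lemma 4.4.** (1) Apply (7.1) to $S_n^{\mathsf v}/a_n$ and to $\widetilde S_n^{\mathsf i}/a_n$, and add the results:
$$R_n(t)/a_n=R_n(0)/a_n+\int_0^t\dot H_n(s)\,ds+M_n(t).$$
The two summands are independent, so $M_n$ is a Lévy process. By (4.1), $R_n(0)/a_n$ and $M_n(1)$ are bounded in $L^1$. A sequence of Lévy processes converges in $D$ whenever its values at time one converge in distribution [11, Corollary VII.3.6]. Hence $(M_n)$ is tight.

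For $K\ge1$, split $\dot H_n$ into the contributions of weights at most $Ka_n$ and weights above $Ka_n$. Uniformly in $s$, the first has second moment at most $CK(|\pi_n^V|+|\pi_n^{V'}|)$. The second has first absolute moment at most $C(\pi_n^V+\pi_n^{V'})((K,\infty))$. By the Cauchy–Schwarz inequality,
$$\mathbb E\sup_{|t-s|\le\delta}\Big|\int_s^t\dot H_n\Big|\le C\sqrt{K\delta}+C(\pi_n^V+\pi_n^{V'})\big((K,\infty)\big).$$
The measures are tight, so the integral term is C-tight. This proves (1).

(2) The image of $\mu_{\mathsf t}$ under $y\mapsto\phi_y^{\mathsf v}(0)$ has density $\overline F$ on $(0,\infty)$. So, by the exponential formula for Poisson processes, the exponent at stage $n$ is exactly (4.2) with $\pi_n^V,\pi_n^{V'},\pi_n^{VA}$ in place of $\pi,\pi',\pi_0$. The first term and both integrands converge pointwise.

To dominate the integrands, differentiate under the integral sign to get
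$$\big|\Psi[\pi](x)-\Psi[\pi](x')\big|\le|\pi|\,|x-x'|\,\big(2+|x|+|x'|\big).$$
The interaction integrand is thus at most $C|u_r'|(1+|u_r'|)$, which is integrable. For the vertex integrand, note that
$$\|\phi_y^{\mathsf v}-\phi_y^{\mathsf v}(0)\|\le D_y:=\mathbf 1\{b\le1,\ b+\ell>0\}+\ell\,\mathbf 1\{0<b+\ell\le1\}.$$
So this integrand is at most $CD_y\big(1+D_y+\phi_y^{\mathsf v}(0)\big)$. This is $\mu_{\mathsf t}$-integrable, because $\phi_y^{\mathsf v}(0)\le\ell$, $\int\phi_y^{\mathsf v}(0)\,d\mu_{\mathsf t}=\mathbb E[L^2]/2$ and $\mathbb E[L^2]<\infty$. Dominated convergence proves (2). ∎

**Proof of Lemma 4.5.** Let $f$, $f'$ and $f''$ be integrable and square-integrable with respect to $\mu_{\mathsf t}$, $dr$ and $\mu_{\mathsf t}\otimes dr$, respectively. Consider
$$Q_n:=\int\mathbf 1\{x\in\Lambda_n\}\,vf\,d\widehat{\mathcal P}+\int\mathbf 1\{z\in\Lambda_n\}\,v'f'\,d\widehat{\mathcal P}'+I_n(f'').$$
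The three terms are orthogonal, so $\operatorname{Var}Q_n=n\sigma^2$ with
$$\sigma^2:=\mathbb E[V^2]\int f^2+\mathbb E[V'^2]\int f'^2+\lambda mm'\int f''^2.$$
We claim that $Q_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$.

Tile $\mathbb R^d$ by cubes of volume $k$. Obtain $Q_{n,k}$ from $Q_n$ by keeping only the tiles contained in $\Lambda_n$ and, in $I_n$, only the pairs that lie in a common such tile. Then $Q_{n,k}$ is a sum of $(1+o(1))n/k$ centered i.i.d. variables, each with some variance $k\sigma_k^2$.

For a ball of fixed radius around a uniform point of a tile, the expected proportion of the ball inside the tile tends to one as $k\to\infty$. By dominated convergence, $\sigma_k\to\sigma$. The remainder $Q_n-Q_{n,k}$ is orthogonal to $Q_{n,k}$, so its variance is $n(\sigma^2-\sigma_k^2)+o(n)$. The claim follows from the classical CLT, letting first $n\to\infty$ and then $k\to\infty$.

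Now take linear combinations of the kernels $c_{\mathsf v}\phi^{\mathsf v}(t)$, $c_{\mathsf i}\phi^{\mathsf i}(t)$ and $f_t$. Since $\int f_sf_t=\int_{|t-s|}^\infty h$, the claim gives the stated finite-dimensional limits.

For C-tightness we use an argument of Loynes [13]. Let $M_n$ be either of the martingales $M_n^\pm/\sqrt n$ from (3.3). By the claim and (3.1), its increment over $J_i:=[i/k,(i+1)/k]$ is bounded in $L^2$ and converges in distribution to $G/\sqrt k$, where $G\sim\mathcal N(0,\lambda mm'\,\mathbb EL)$. Apply Doob's maximal inequality to the submartingale $(|M_n(t)-M_n(i/k)|-\varepsilon)_+$ on each $J_i$. By uniform integrability,
$$\limsup_{n\to\infty}\mathbb P\Big(\max_{0\le i<k}\sup_{t\in J_i}|M_n(t)-M_n(i/k)|>2\varepsilon\Big)\le\frac k\varepsilon\,\mathbb E\Big(\frac{|G|}{\sqrt k}-\varepsilon\Big)_+ .$$
The right-hand side tends to zero as $k\to\infty$. So both martingales are C-tight, and by (3.3) so is $S_n^{\mathsf e}/\sqrt n$. ∎

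## References

[1] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

[2] L. Breiman. On some limit theorems similar to the arc-sin law. *Theory Probab. Appl.* 10:323–331, 1965.

[3] M. Brun, C. Hirsch, P. Juhász and M. Otto. Random connection hypergraphs. arXiv:2407.16334.

[4] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd edition. Wiley, 1971.

[5] P. Gracar, A. Grauer, L. Lüchtrath and P. Mörters. The age-dependent random connection model. *Queueing Syst.* 93:309–331, 2019.

[6] C. Hirsch, B. Jahnel and P. Juhász. Functional limit theorems for edge counts in dynamic random connection hypergraphs. arXiv:2507.16270.

[7] C. Hirsch and T. Owada. Limit theorems under heavy-tailed scenario in the age-dependent random connection models. Preprint, 2024.

[8] C. Hirsch, T. Owada and R. Tong. Stable and Fréchet limit theorem for subgraph functionals in the hyperbolic random geometric graph. arXiv:2601.12677.

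[9] W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19:293–325, 1948.

[10] Z. S. Hu, V. V. Ulyanov and Q. Q. Feng. Limit theorems for number of edges in the generalized random graphs with random vertex weights. arXiv:1602.01283.

[11] J. Jacod and A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd edition. Springer, 2003.

[12] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[13] R. M. Loynes. A criterion for tightness for a sequence of martingales. *Ann. Probab.* 4:859–862, 1976.

[14] E. Onaran, O. Bobrowski and R. J. Adler. Functional central limit theorems for local statistics of spatial birth-death processes in the thermodynamic regime. arXiv:2202.02766.

[15] M. Reitzner and M. Schulte. Central limit theorems for U-statistics of Poisson point processes. *Ann. Probab.* 41:3879–3909, 2013.
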